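\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\NR}{\mathcal{NR}}
\newcommand{\orb}{\backslash}

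\title[Nielsen coincidence numbers on infra-solvmanifolds]{Nielsen coincidence numbers of multivalued maps between infra-solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Nielsen coincidence number of any $n$-valued map and any $m$-valued map between two infra-solvmanifolds of the same dimension. It is an average of determinants plus a term defined by Stiefel--Whitney classes. The second term cannot be omitted in general. It vanishes for orientable manifolds, and also in the fixed point case, where we recover the formula of Dekimpe and De Weerdt.
\end{abstract}

\maketitle

\section{Introduction}

The Nielsen number $N(f,g)$ of two maps between closed manifolds of the same dimension is a homotopy invariant which bounds the number of solutions of $f(x)=g(x)$ from below. For $g=\id$ it is the Nielsen fixed point number $N(f)$, and on infra-solvmanifolds this case is well understood. Building on work of E.~Keppelmann and C.~McCord \cite{KM} and of K.~Dekimpe and I.~Van den Bussche \cite{DV} on single-valued maps, K.~Dekimpe and L.~De Weerdt \cite[Theorem 5.5]{DD} proved that every $n$-valued self-map $f$ of an infra-solvmanifold satisfies
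\begin{equation}\label{eq:DD}
N(f)=\frac{1}{[\pi:\Gamma]}\sum_{j=1}^n\sum_{\bar\alpha\in\pi/\Gamma}\prod_{i=0}^c\left|\det(I-A_i(\alpha)F_{i,j})\right|.
\end{equation}
Here $\Gamma$ is a net normal subgroup of finite index in the fundamental group $\pi$. The matrices describe how $\alpha$ and the branches of $f$ act on the factors of a series of $\Gamma$.

Less is known about coincidences. There are formulas for tori \cite{Jez}, orientable infra-nilmanifolds \cite{KL,HLP2} and special solvmanifolds of type (R) \cite{HLP1}. On orientable solvmanifolds, $N(f,g)$ is compared with the Lefschetz and Reidemeister numbers in \cite{McC,Wong}. The formula of \cite[Theorem 4.4]{DD} for special solvmanifolds assumes that the factors of the two series have equal ranks and that certain determinants are constant. These assumptions are verified there when $g$ is a covering and the target has a net fundamental group. Pairs in which both maps are multivalued were recently studied by G.~Graff, P.~C.~Staecker and A.~\.Zeromski \cite{GSZ}, who computed their Nielsen number on the circle.

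In this paper we allow any $n$-valued map $f$ and any $m$-valued map $g$ between any two infra-solvmanifolds $M$ and $M'$ of the same dimension. We show (Theorem \ref{thm:main}) that
\[
N(f,g)=\frac{1}{[\pi:\Gamma]}\sum_{j=1}^n\sum_{l=1}^m\sum_{\bar\alpha\in\pi'/\Gamma'}\left|\det(G_l-\Ad(\alpha)F_j)\right|+W(f,g),
\]
where $F_j$ and $G_l$ are linearisations of the branches of $f$ and $g$. The term $W(f,g)$ counts the Reidemeister classes for which a certain non-zero representation of the stabiliser has a non-zero top Stiefel--Whitney class. It vanishes if both manifolds are orientable, if $g$ is a covering, or if $M'$ is an $\NR$-solvmanifold. In general it is not a determinantal expression, and it cannot be one: the linearisations do not determine $N(f,g)$ (Example \ref{ex:klein}). We also treat domains of a different dimension (Theorem \ref{thm:codim}) and domains which are not infra-solvmanifolds (Theorem \ref{thm:jiang}).

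The proof of \eqref{eq:DD} uses towers of fibrations over tori, and for a general pair the towers of $M$ and $M'$ do not match. We use instead O.~Baues' description of infra-solvmanifolds by algebraic hulls \cite{Baues} and J.~Der\'e's affine representatives of maps \cite{Dere}. For these representatives, each coincidence class is a connected submanifold whose index is the Euler number of a flat bundle.

\section{Nielsen theory}

\subsection{Coincidences of single-valued maps}\label{subsec:single}

Let $M=\pi\orb\tilde M$ and $M'=\pi'\orb\tilde M'$ be closed connected smooth manifolds, written as quotients of their universal covers. Let $f,g:M\to M'$ be maps with lifts $\tilde f,\tilde g$. The induced morphisms $\varphi,\psi:\pi\to\pi'$ are given by $\tilde f\gamma=\varphi(\gamma)\tilde f$ and $\tilde g\gamma=\psi(\gamma)\tilde g$. We write $\mu(\alpha)$ for conjugation by $\alpha$.

The orbits $[\alpha]$ of the action $\gamma*\alpha=\psi(\gamma)\alpha\varphi(\gamma)^{-1}$ of $\pi$ on $\pi'$ are the \emph{Reidemeister classes}. Put
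\[
K_\alpha=\{\gamma\in\pi\mid\gamma*\alpha=\alpha\},\qquad C_\alpha=\{x\in\tilde M\mid\alpha\tilde f(x)=\tilde g(x)\}.
\]
Then $\gamma C_\alpha=C_{\gamma*\alpha}$. The image $Z_\alpha=K_\alpha\orb C_\alpha$ of $C_\alpha$ in $M$ is the \emph{coincidence class} of $[\alpha]$. These classes partition $\Coin(f,g)$ into open and closed subsets, so they are compact and only finitely many are non-empty.

Suppose that $\dim M=\dim M'$. Orient $\tilde M$ and $\tilde M'$, and let $w,w'$ be the orientation characters of $\pi,\pi'$. After a homotopy the pair is \emph{transverse}, meaning that it is smooth and $dg-df$ is onto at every coincidence. Each point of $C_\alpha$ then has a sign, that of $\det(d\tilde g-d(\alpha\tilde f))$. An element $\gamma\in K_\alpha$ multiplies this sign by $w(\gamma)w'(\psi(\gamma))$. If this character of $K_\alpha$ is trivial, the \emph{index} of $[\alpha]$ is the sum of the signs over $Z_\alpha$. Otherwise $[\alpha]$ is called \emph{defective}, and its index is $\#Z_\alpha\bmod 2$. A class is \emph{essential} if its index is non-zero, and $N(f,g)$ is the number of essential classes. This is the Nielsen number of Dobre\'nko and Jezierski \cite{DJ}; see also \cite[Section 5]{Kos}. For oriented manifolds it is the classical one, and the indices add up to the Lefschetz number $L(f,g)$.

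We need a standard excess intersection argument.

\begin{lem}\label{lem:excess}
Let $f,g$ be smooth maps between manifolds of any dimensions. Suppose that $Z=Z_\alpha$ is a connected submanifold with $TZ=\ker(dg-df)|_Z$, and put $\cE=\coker(dg-df)|_Z$.
\begin{enumerate}
\item If $s$ is a section of $\cE$ transverse to the zero section, then a homotopy of $g$ supported near $Z$ makes this class transverse and equal to $s^{-1}(0)$.
\item If $\dim M=\dim M'$ and $k=\dim Z$, then the index of $[\alpha]$ is congruent to $w_k(\cE)[Z]$ modulo $2$. If $[\alpha]$ is not defective, its index is, up to sign, the Euler number of $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be the normal bundle of $Z$. On a thin tubular neighbourhood write $g(x)=\exp_{f(x)}\sigma(x)$, where $\sigma$ is a section of $f^*TM'$. Since $dg-df$ is injective on $\nu$, we can identify $f^*TM'$ with the pullback of $\nu\oplus\cE$ in such a way that $\sigma(z,v)=(v,0)+\eta(z,v)$ with $\eta=O(|v|^2)$. Let $\rho$ be a cutoff function equal to $1$ near $Z$, and let $\delta>0$ be small. Deform $\sigma$ linearly into
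\[
(v,\delta\rho\,s(z))+(1-\rho)\eta(z,v).
\]
The first component vanishes only for $v=0$. So the zeros are those of $s$, and the derivative there is $\id_\nu\oplus\,\delta\,ds$. This proves (1) and the congruence in (2). If $[\alpha]$ is not defective, the orientations of the universal covers orient the line bundle $(\det TM\otimes\det f^*TM')|_Z\cong\det TZ\otimes\det\cE$. The signs of the coincidences are then the signs of the zeros of $s$.
\end{proof}

\subsection{Coincidences of multivalued maps}\label{subsec:multi}

An \emph{$n$-valued map} $M\multimap M'$ is a continuous map from $M$ to the space of $n$-element subsets of $M'$. If $f$ is $n$-valued and $g$ is $m$-valued, then
\[
\hat M=\{(x,y,z)\mid y\in f(x),\ z\in g(x)\}
\]
is an $nm$-fold cover of $M$. It carries the maps $\hat f(x,y,z)=y$ and $\hat g(x,y,z)=z$. Their coincidences are the intersection points of the graphs of $f$ and $g$, and their coincidence classes are the graph intersection classes of \cite{GSZ}. We define $N(f,g)$ as the sum of the numbers $N(\hat f,\hat g)$ over the components of $\hat M$. Homotopies of $f$ and $g$ induce homotopies of $\hat f$ and $\hat g$, so this is a homotopy invariant lower bound for the number of graph intersection points.

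If $g=\id$, then $\hat g$ is the covering projection, so no class is defective. The classes are the fixed point classes of $f$, and the signs are the fixed point indices of the local branches of $f$. Hence $N(f,\id)$ is Schirmer's Nielsen number $N(f)$ \cite{Sch1}. For related reductions of $N(f)$ to coincidence numbers, see \cite{GG,GMV}.

On $\tilde M$, the maps $f$ and $g$ split into branches, with lifts $\tilde f_1,\dots,\tilde f_n$ and $\tilde g_1,\dots,\tilde g_m$ to $\tilde M'$. The group $\pi$ permutes the branches of each map. The lifts $\tilde f_j$ and $\tilde g_l$ induce morphisms $\varphi_j$ and $\psi_l$ from the stabilisers of the corresponding branches to $\pi'$. Let $S_{jl}$ be the intersection of these two stabilisers. The components of $\hat M$ are the manifolds $S_{jl}\orb\tilde M$, one for each $\pi$-orbit of pairs $(j,l)$. On such a component, $\hat f$ and $\hat g$ induce $\varphi_j,\psi_l:S_{jl}\to\pi'$.

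\section{The structure of infra-solvmanifolds}

The fundamental groups of compact infra-solvmanifolds are the torsion-free virtually polycyclic groups. All discrete groups in this section are of this kind. We write $h(\pi)$ for the Hirsch length and $\lhd_f$ for a normal subgroup of finite index.

\subsection{Algebraic hulls}

Our algebraic groups are linear, virtually solvable and defined over $\QQ$. They are denoted by bold letters, and their groups of real points by the corresponding plain letters. The unipotent radical $\bU$ of such a group $\bH$ is the set of its unipotent elements, and a morphism maps it onto the unipotent radical of the image.

By \cite{Mos}, we have $\bH=\bU\rtimes\bT$ for a reductive \emph{Levi subgroup} $\bT$, and every reductive subgroup is conjugate into $\bT$ by an element of $U$. The group $H$ acts on $U\cong H/T$ by
\[
(vt)\cdot u=vtut^{-1}\qquad(u,v\in U,\ t\in T).
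\]
Thus \emph{every reductive subgroup has a fixed point in $U$}. We also use the following results.

\begin{thm}\label{thm:hull}
Let $\pi$ be a torsion-free virtually polycyclic group.
\begin{enumerate}
\item If a homomorphic image of $\pi$ is Zariski dense in an algebraic group, then the unipotent radical of that group has dimension at most $h(\pi)$ \cite[Lemma 4.36]{Rag}.
\item There is a unique algebraic group $\bH_\pi=\bU\rtimes\bT$, the \emph{algebraic hull}, such that $\pi\subseteq\bH_\pi(\QQ)$ is Zariski dense, $\dim\bU=h(\pi)$, and $\bU$ contains its centraliser \cite[Appendix A]{Baues}.
\item The action of $\pi$ on $U$ is free, properly discontinuous and cocompact. Every infra-solvmanifold with fundamental group $\pi$ is diffeomorphic to $\pi\orb U$ \cite[Theorems 1.2 and 1.4]{Baues}.
\item Let $\uu=\uu(\pi)$ be the Lie algebra of $U$. The inclusion of the complex $(\bigwedge\uu^*)^T$ of $T$-invariant left-invariant forms into the de Rham complex of $\pi\orb U$ induces an isomorphism in cohomology \cite[Theorem 1.8]{Baues}.
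\end{enumerate}
\end{thm}

The hull of a finite index subgroup $\Gamma\subseteq\pi$ is its Zariski closure in $\bH_\pi$. In particular $\uu(\Gamma)=\uu(\pi)$. We write $\Ad$ for the adjoint action of $H_\pi$ on $\uu$.

\subsection{Linearisation of morphisms}\label{subsec:lin}

A morphism $\rho:\pi\to\bG(\QQ)$ need not extend to $\bH_\pi$. It does extend to the Zariski closure $\bH$ of its graph in $\bH_\pi\times\bG$. We call any group $\bH$ obtained in this way an \emph{envelope} of $\pi$. By taking a product for $\bG$, we can extend finitely many morphisms to a common envelope.

The projection $\bH\to\bH_\pi$ is onto, so by Theorem \ref{thm:hull}(1) it is an isomorphism on unipotent radicals. (This argument is taken from \cite[Lemma 4.41]{Rag} and \cite{Dere}.) We identify these radicals. The preimage of $\bT$ is a Levi subgroup of $\bH$, and with this choice $H$ and $H_\pi$ define the same action of $\pi$ on $U$.

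\begin{df}
Let $\varphi:\pi\to\pi'$ be a morphism, and let $\Phi:\bH\to\bH_{\pi'}$ be an extension to an envelope. The \emph{linearisation} $\varphi_*:\uu(\pi)\to\uu(\pi')$ is the differential of $\Phi|_U$.
\end{df}

This map is defined over $\QQ$. It does not depend on $\bH$, since $\bH$ maps onto the closure of the graph of $\varphi$. Linearisation respects composition: extend the second morphism to an envelope of $\pi'$, and then extend $\varphi$ as a morphism into that envelope. Clearly $\mu(\alpha)_*=\Ad(\alpha)$. For free abelian groups, $\uu(\Lambda)=\Lambda\otimes\RR$ and $\varphi_*=\varphi\otimes\RR$.

\begin{lem}\label{lem:exact}
If $1\to\Delta\to\pi\to Q\to1$ is an exact sequence of torsion-free virtually polycyclic groups, then $0\to\uu(\Delta)\to\uu(\pi)\to\uu(Q)\to0$ is exact.
\end{lem}

\begin{proof}
The image of a linearisation $\varphi_*$ is the Lie algebra of the unipotent radical of the closure of the image of $\varphi$. Hence the second map is onto, and the composition is zero. Let $\mathbf D$ be the closure of $\Delta$ in $\bH_\pi$. Since $Q$ has dense image in $\bH_\pi/\mathbf D$, Theorem \ref{thm:hull}(1) gives $\dim(\mathbf D\cap\bU)\geq h(\pi)-h(Q)=h(\Delta)$. So the first map is injective. Exactness in the middle follows by counting dimensions.
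\end{proof}

Every $\pi$ has a series of normal subgroups
\begin{equation}\label{eq:series}
\pi\supseteq\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\dots\supseteq\Gamma_{c+1}=1
\end{equation}
with $[\pi:\Gamma]$ finite and all $\Lambda_i=\Gamma_i/\Gamma_{i+1}$ free abelian. By Lemma \ref{lem:exact}, the subspaces $\uu(\Gamma_i)$ filter $\uu$ with quotients $\Lambda_i\otimes\RR$. A basis of $\uu$ is \emph{adapted to $\Gamma$} if it lifts $\ZZ$-bases of the $\Lambda_i$ for such a series. In an adapted basis, $\Ad(\alpha)$ is block triangular for $\alpha\in\pi$, and its diagonal blocks are the automorphisms $A_i(\alpha)\in\GL(\Lambda_i)$ induced by conjugation. So the eigenvalues of $\Ad(\alpha)$ are algebraic units, and $\det\Ad(\alpha)=\pm1$.

It follows that $\pi$ preserves Haar measure on $U$. Given a basis of $\uu$, we normalise this measure so that the basis has unit volume.

\begin{lem}\label{lem:vol}
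For a basis adapted to $\Gamma$, we have $\vol(\Gamma\orb U)=1$.
\end{lem}

\begin{proof}
We use induction on $h(\Gamma)$, the trivial group being clear. The first basis vector $e$ corresponds to a coordinate $\chi:\Gamma\to\ZZ$ of the top non-trivial factor. The other vectors form an adapted basis for $\Delta=\ker\chi$. Let $U_\Delta\subseteq U$ be the subgroup with Lie algebra $\uu(\Delta)=\ker\chi_*$.

Extend $\chi$ to an envelope $\bH$ of $\Gamma$. It vanishes on reductive subgroups, so $\chi(\gamma\cdot u)=\chi(\gamma)+\chi(u)$ for $\gamma\in\Gamma$ and $u\in U$. Next extend $\Delta\to\bH$ to an envelope of $\Delta$, and let $S\subseteq H$ be the image of its Levi subgroup. Let $x\in U$ be fixed by $S$. By complete reducibility we can change $e$ by an element of $\uu(\Delta)$ so that $S$ fixes $e$; this does not affect volumes. Now
\[
U_\Delta\times\RR\to U:(v,t)\mapsto v\exp(te)x
\]
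is a measure-preserving diffeomorphism. It is equivariant for the action of $\Delta$ on the first factor, and it pulls $\chi$ back to $t+\chi(x)$. If $B$ is a fundamental domain for $\Delta$ in $U_\Delta$, then the image of $B\times[0,1)$ is therefore a fundamental domain for $\Gamma$. It has volume $1$ by induction.
\end{proof}

Suppose that $\Gamma$ is the fundamental group of a solvmanifold, i.e.\ it has a nilpotent normal subgroup with free abelian quotient. It then has a \emph{canonical series}, in which $\Gamma_1$ is the isolator of $[\Gamma,\Gamma]$ and the $\Gamma_i$, $i\geq1$, form the isolated lower central series of $\Gamma_1$. The group $\Gamma_1$ acts trivially on all factors, hence unipotently on $\uu$.

Such a group, or its solvmanifold, is called $\NR$ if no $\Ad(\gamma)$ with $\gamma\in\Gamma$ has a root of unity other than $1$ as an eigenvalue. It is called \emph{net} if the eigenvalues of each $\Ad(\gamma)$ generate a torsion-free subgroup of $\CC^*$. This agrees with the factorwise definition in \cite{DD}, because all eigenvalues are products of eigenvalues on $\Lambda_1$. Every $\pi$ has a net, hence $\NR$, subgroup $\Gamma\lhd_f\pi$ \cite[Theorem 4.8]{DV}.

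\emph{A net group has a connected hull.} Indeed, netness says that the Zariski closure of each group $\langle\Ad(\gamma)\rangle$ is connected. The kernel of $\Ad$ is the centre of $\bU$, which is connected too. So every $\gamma$ lies in the identity component.

\subsection{Maps of infra-solvmanifolds}

Let $M=\pi\orb U$ and $M'=\pi'\orb U'$, and write $\bH'=\bH_{\pi'}=\bU'\rtimes\bT'$. The next lemma is Der\'e's theorem \cite[Theorem 1.2]{Dere}. We give a proof because we need equivariance under a whole envelope.

\begin{lem}\label{lem:affine}
Let $f:M\to M'$ induce $\varphi$, and let $\Phi:\bH\to\bH'$ extend $\varphi$ to an envelope. Then $f$ is homotopic to a map with a lift $\tilde f(u)=\Phi(u)a$, where $a\in U'$, such that $\tilde f(h\cdot u)=\Phi(h)\cdot\tilde f(u)$ for all $h\in H$.
\end{lem}

\begin{proof}
Write $H=U\rtimes T$, and let $a\in U'$ be a fixed point of $\Phi(T)$. Then $hT\mapsto\Phi(h)\cdot a$ is an equivariant map from $U=H/T$ to $U'$ of the required form. It descends to a map inducing $\varphi$, which is homotopic to $f$ because $M'$ is aspherical.
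\end{proof}

\section{Nielsen coincidence numbers of single-valued maps}

Let $f,g:M\to M'$ be maps of infra-solvmanifolds, for the moment of any dimensions. Extend $\varphi$ and $\psi$ to morphisms $\Phi,\Psi:\bH\to\bH'$ on a common envelope. By Lemma \ref{lem:affine}, we may assume that
\[
\tilde f(u)=\Phi(u)a,\qquad\tilde g(u)=\Psi(u)b.
\]
For $h\in H'$ put
\[
D_h=\psi_*-\Ad(h)\varphi_*:\uu\to\uu'.
\]
For $\gamma\in\pi$ and $\alpha\in\pi'$ we have
\begin{equation}\label{eq:equiv}
D_{\gamma*\alpha}\Ad(\gamma)=\Ad(\psi(\gamma))D_\alpha.
\end{equation}
So $K_\alpha$ acts on $E_\alpha=\coker D_\alpha$ through $\Ad\circ\psi$. Let $\cE_\alpha$ be the associated flat vector bundle over the classifying space $BK_\alpha$.

\begin{df}\label{def:exc}
The class $[\alpha]$ is \emph{regular} if $E_\alpha=0$. It is \emph{exceptional} if $k=\dim E_\alpha$ is positive and
\[
w_k(\cE_\alpha)\neq0\quad\text{in }H^k(K_\alpha;\ZZ/2).
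\]
The number of exceptional classes is denoted by $W(\varphi,\psi)$.
\end{df}

These notions depend only on $\varphi$ and $\psi$. By \eqref{eq:equiv}, they do not depend on the representative $\alpha$.

\subsection{The coincidence classes}

\begin{lem}\label{lem:nil}
Let $P,Q:V\to V'$ be morphisms of connected simply connected nilpotent Lie groups, let $D=dQ-dP$, and let $c\in V'$. The set $\{v\in V\mid P(v)c=Q(v)\}$ is empty or a right coset of the subgroup $\exp(\ker D)$. It is non-empty if $D$ is onto.
\end{lem}

\begin{proof}
If $v$ is a solution, then $xv$ is a solution if and only if $P(x)=Q(x)$, that is, $x\in\exp(\ker D)$.

Suppose that $D$ is onto. By induction on the nilpotency class, the equation can be solved modulo the centre of $V'$. So $P(v)c=\exp(\zeta)Q(v)$ for some $v\in V$ and some central $\zeta$. Choose $\xi$ with $D\xi=\zeta$. Then $Q(\exp\xi)=P(\exp\xi)\exp\zeta$, and $\exp(\xi)v$ is a solution.
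\end{proof}

\begin{lem}\label{lem:classes}
Let $\alpha\in\pi'$.
\begin{enumerate}
\item If $Z_\alpha\neq\varnothing$, then $Z_\alpha$ is a closed connected aspherical manifold of dimension $\dim\ker D_\alpha$ with fundamental group $K_\alpha$. It satisfies the hypothesis of Lemma \ref{lem:excess}, with $\cE=\cE_\alpha$.
\item If $Z_\alpha=\varnothing$, then the $K_\alpha$-module $E_\alpha$ has a trivial composition factor.
\end{enumerate}
In particular, regular and exceptional classes are non-empty, so there are finitely many of them.
\end{lem}

\begin{proof}
Put $\Phi_\alpha=\mu(\alpha)\Phi$. The map $\alpha\tilde f$ is $\Phi_\alpha$-equivariant and is given by $u\mapsto\Phi_\alpha(u)(\alpha\cdot a)$.

(1) By Lemma \ref{lem:nil}, the set $C_\alpha$ is a right coset of $\exp(\ker D_\alpha)$, hence a contractible submanifold. Trivialise $TU$ and $TU'$ by right translations. In these trivialisations, the derivatives of $\tilde g$ and $\alpha\tilde f$ are $\psi_*$ and $\Ad(\alpha)\varphi_*$ at every point, and deck transformations act by $\Ad$. So along $C_\alpha$ we have
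\begin{equation}\label{eq:deriv}
d\tilde g-d(\alpha\tilde f)=D_\alpha.
\end{equation}
Its kernel is $TC_\alpha$. Its cokernel is $C_\alpha\times E_\alpha$, with the diagonal action of $K_\alpha$.

(2) Let $\mathbf K$ be the Zariski closure of $K_\alpha$ in $\bH$, and let $\mathbf S$ be a Levi subgroup of $\mathbf K$. The morphisms $\Phi_\alpha$ and $\Psi$ agree on $\mathbf K$, so $D_\alpha$ is $\mathbf K$-equivariant. Suppose that $E_\alpha$ has no trivial composition factor. The unipotent radical of $\mathbf K$ acts trivially on each composition factor, so none of them contains a non-zero $S$-fixed vector. By complete reducibility, $E_\alpha^S=0$, and $D_\alpha$ maps $\uu^S$ onto $(\uu')^{\Psi(S)}$.

These two fixed spaces are the Lie algebras of the centraliser $V$ of $S$ in $U$ and the centraliser $V'$ of $\Psi(S)$ in $U'$. Both $\Phi_\alpha$ and $\Psi$ map $V$ to $V'$. Let $x\in U$ be a fixed point of $S$, and write $\alpha\tilde f(x)=c\,\tilde g(x)$ with $c\in U'$. The points $\alpha\tilde f(x)$ and $\tilde g(x)$ are both fixed by $\Psi(S)$, so $c\in V'$. Lemma \ref{lem:nil} now gives $v\in V$ with $\Phi_\alpha(v)c=\Psi(v)$. Then $vx\in C_\alpha$, which proves (2).

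Finally, short exact sequences of vector bundles split. So a trivial composition factor gives a trivial line summand of $\cE_\alpha$, and then $[\alpha]$ is neither regular nor exceptional.
\end{proof}

\subsection{The essential classes}

Flat bundles with solvable holonomy become trivial on a finite cover \cite{GH}. We need a variant in which the cover is specified.

\begin{lem}\label{lem:section}
Suppose that $E_\alpha\neq0$. Let $\Gamma'\subseteq\pi'$ be an $\NR$-subgroup of finite index, and put $K=K_\alpha\cap\psi^{-1}(\Gamma')$. Then the pullback of $\cE_\alpha$ to $BK$ has a nowhere vanishing section.
\end{lem}

\begin{proof}
The module $E_\alpha$ is defined over $\QQ$. Let $V$ be a simple $\QQ K$-submodule of its rational points. The group $[K,K]$ acts unipotently, so it fixes a non-zero vector of $V$. Being normal, it acts trivially on $V$. Hence the image of $\QQ K$ in $\operatorname{End}(V)$ is a number field of degree $\dim_\QQ V$.

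The image of $K$ in this field consists of algebraic units, and it is torsion-free by the $\NR$ condition. By Dirichlet's unit theorem, it is free abelian of some rank $r<\dim_\QQ V$. So the subbundle with fibre $V\otimes\RR$ is pulled back from an $r$-dimensional torus. Its rank exceeds $r$, so it has a nowhere vanishing section.
\end{proof}

\begin{thm}\label{thm:essential}
Let $\dim M=\dim M'$. A class is essential if and only if it is regular or exceptional. If $[\alpha]$ is regular, then $K_\alpha=1$ and $C_\alpha$ is one transverse point, with the sign of $\det D_\alpha$. Exceptional classes are defective, and there are none if $M'$ is an $\NR$-solvmanifold.
\end{thm}

\begin{proof}
The statements on regular classes follow from Lemma \ref{lem:classes} and \eqref{eq:deriv}. An empty class is neither essential, regular nor exceptional.

So let $Z_\alpha\neq\varnothing$ and $k=\dim E_\alpha>0$. Then $Z_\alpha$ is a closed connected $k$-manifold and a model for $BK_\alpha$. By Lemma \ref{lem:excess}(2), the index of $[\alpha]$ is odd if and only if $[\alpha]$ is exceptional. This settles the defective case. If $[\alpha]$ is not defective, its index is the Euler number of $\cE_\alpha$ up to sign. Euler numbers are multiplicative in finite covers, so the index is zero by Lemma \ref{lem:section}. Such a class is neither essential nor exceptional. The last assertion is Lemma \ref{lem:section} with $\Gamma'=\pi'$.
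\end{proof}

\subsection{Counting the regular classes}

Let $\dim M=\dim M'$. Fix any bases of $\uu$ and $\uu'$, and use them to define orientations, determinants and volumes. The next lemma plays the role of \cite[Lemma 5.7]{DV}.

\begin{lem}\label{lem:const}
The function $h\mapsto\det D_h$ is constant on each Zariski connected component of $\bH'$.
\end{lem}

\begin{proof}
By \eqref{eq:equiv}, the number $|\det D_\alpha|$ depends only on $[\alpha]$. It is non-zero only for the regular classes, of which there are finitely many. So the polynomial function $\det D_h$ takes finitely many values on the Zariski dense subset $\pi'$, and hence on $\bH'$.
\end{proof}

\begin{lem}\label{lem:lef}
Suppose that $M$ is orientable and $\bH'$ is connected. Then $M'$ is orientable, and
\[
|L(f,g)|=\frac{\vol M}{\vol M'}\left|\det(\psi_*-\varphi_*)\right|.
\]
\end{lem}

\begin{proof}
By density and connectedness, $\det\Ad=1$ on $\bH'$, so $M'$ is orientable. Let $P$ be the $T'$-equivariant projection of $\bigwedge(\uu')^*$ onto the subcomplex $\cA$ of $T'$-invariants. By complete reducibility, $P$ lies in the algebra spanned by $T'$. So
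\[
P=\sum_ic_i\Ad(t_i)^*\qquad\text{with }t_i\in T'\text{ and }\sum_ic_i=1,
\]
where the last equality is read off in degree $0$. Identify the top exterior powers with $\RR$ using the bases. The wedge pairing on $\bigwedge(\uu')^*$ is $T'$-invariant. Hence $\ker P$ is orthogonal to $\cA$, and the pairing is non-degenerate on $\cA$.

The maps $\tilde f$ and $\tilde g$ pull back left-invariant forms by $X^*$ and $Y^*$, where $X=\Ad(a)^{-1}\varphi_*$ and $Y=\Ad(b)^{-1}\psi_*$. Define $Y_!:\bigwedge^q\uu^*\to\bigwedge^q(\uu')^*$ by requiring $Y_!x\wedge y=x\wedge Y^*y$ for all $y$ of complementary degree. For every linear map $B:\uu\to\uu'$,
\begin{equation}\label{eq:trace}
\sum_q(-1)^q\tr\bigl(Y_!B^*\mid\textstyle\bigwedge^q(\uu')^*\bigr)=\det(Y-B).
\end{equation}
Indeed, for invertible $Y$ we have $Y_!=\det(Y)(Y^{-1})^*$, so the left side is $\det(Y)\det(I-BY^{-1})$. The general case follows by continuity.

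Put $\lambda=\vol M/\vol M'$ and $\Theta=\lambda PY_!X^*$. For $x,y\in\cA$ of complementary degrees,
\[
\int_{M'}\Theta x\wedge y=\int_Mf^*x\wedge g^*y.
\]
By Stokes' theorem and non-degeneracy, $\Theta|_\cA$ is a cochain map. By Theorem \ref{thm:hull}(4), it induces $g_!f^*$ on $H^*(M';\RR)$, where $g_!$ is the Gysin map. The alternating trace of $g_!f^*$ is $L(f,g)$, up to a sign convention. By the Hopf trace formula, it equals the alternating trace of $\Theta$ on $\cA$. This is also its alternating trace on $\bigwedge(\uu')^*$, since $\Theta$ has image in $\cA$. Now \eqref{eq:trace} and Lemma \ref{lem:const} give
\[
\pm L(f,g)=\lambda\sum_ic_i\det(Y-\Ad(t_i)X)=\lambda\sum_ic_i\det D_{bt_ia^{-1}}=\lambda\det D_1.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:single}
Let $f,g:M\to M'$ be maps between infra-solvmanifolds of the same dimension, and let $\Gamma'\lhd_f\pi'$ have a connected hull. Then
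\[
N(f,g)=\frac{\vol M}{\vol(\Gamma'\orb U')}\sum_{\bar\alpha\in\pi'/\Gamma'}\left|\det(\psi_*-\Ad(\alpha)\varphi_*)\right|+W(\varphi,\psi).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:const}, $\det D_\alpha$ depends only on the coset $\Gamma'\alpha$. By Theorem \ref{thm:essential}, we must show that the first term is the number of $\pi$-orbits in $\Omega=\{\alpha\in\pi'\mid\det D_\alpha\neq0\}$.

Choose $\Delta\lhd_f\pi$ such that $\Delta\orb U$ is orientable and $\varphi(\Delta),\psi(\Delta)\subseteq\Gamma'$. Let $\bar f,\bar g:\Delta\orb U\to\Gamma'\orb U'$ be the maps induced by $\tilde f,\tilde g$. For $\alpha\in\Omega$, the Reidemeister classes of the pair $(\alpha\bar f,\bar g)$ correspond to the $\Delta$-orbits in $\Gamma'\alpha$. By Theorem \ref{thm:essential}, each contributes one coincidence, and all of these have the same sign. By Lemma \ref{lem:lef}, the number of $\Delta$-orbits in $\Gamma'\alpha$ is therefore
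\[
|L(\alpha\bar f,\bar g)|=\frac{[\pi:\Delta]\vol M}{\vol(\Gamma'\orb U')}\,|\det D_\alpha|.
\]
Since $\pi$ acts freely on $\Omega$, each $\pi$-orbit consists of $[\pi:\Delta]$ orbits of $\Delta$. Sum over the cosets in $\Omega$ and divide by $[\pi:\Delta]$.
\end{proof}

\subsection{Other domains}

The two results of this subsection are not needed for the main theorem. The first allows different dimensions. For a related result with an infra-nilmanifold as domain and a nilmanifold as target, see \cite{GW2}.

\begin{thm}\label{thm:codim}
Let $M$ be an infra-solvmanifold and $M'$ an $\NR$-solvmanifold, of any dimensions. The least number of path components of $\Coin(f',g')$, over all $f'\simeq f$ and $g'\simeq g$, is the number of classes $[\alpha]$ for which $\psi_*-\Ad(\alpha)\varphi_*$ is onto.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:classes}, \ref{lem:section} and \ref{lem:excess}(1), we can remove all non-regular classes without changing the regular ones, which are connected.

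It remains to show that no homotopy empties a regular class $[\alpha]$. This class is transverse by \eqref{eq:deriv}. If some homotopy emptied it, a transverse approximation would give a compact submanifold of $(K_\alpha\orb U)\times[0,1]$ with boundary $Z_\alpha\times\{0\}$. But $Z_\alpha\to K_\alpha\orb U$ is a homotopy equivalence, so it does not kill the mod $2$ fundamental class of $Z_\alpha$.
\end{proof}

The second result allows any oriented domain. Its last statement is due to Gon\c calves and Wong \cite{GW1} when $M'$ is a nilmanifold. For the use of Lefschetz numbers of lifts, compare \cite{McC,Wong}.

\begin{thm}\label{thm:jiang}
Let $f,g:M\to M'$ be maps from any closed connected oriented smooth manifold to an oriented infra-solvmanifold of the same dimension. Let $\Gamma'\lhd_f\pi'$ have a connected hull, put $\Delta=\varphi^{-1}(\Gamma')\cap\psi^{-1}(\Gamma')$, and let $\bar f,\bar g:\Delta\orb\tilde M\to\Gamma'\orb U'$ be induced by $\tilde f,\tilde g$. Then $[\alpha]$ is essential if and only if $L(\alpha\bar f,\bar g)\neq0$.

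In particular, if $\pi'$ is net, then $N(f,g)$ is zero when $L(f,g)=0$, and is the number of Reidemeister classes otherwise.
\end{thm}

\begin{proof}
Replacing $\Gamma'$ by a smaller subgroup $\Gamma''\lhd_f\pi'$ does not affect whether $L(\alpha\bar f,\bar g)$ vanishes. Indeed, both groups have the same hull, so the covering $r:\Gamma''\orb U'\to\Gamma'\orb U'$ is an isomorphism on real cohomology by Theorem \ref{thm:hull}(4). Thus $r^*r_!=\deg r$, and composing a pair with $r$ multiplies its Lefschetz number by $\deg r$. Precomposing with a finite covering also multiplies it by the degree.

Make $(f,g)$ transverse. We have $\beta\in[\alpha]$ if and only if $(\beta,1)$ lies in the double coset of $(\alpha,1)$ in $\pi'\times\pi'$ with respect to $(\psi,\varphi)(\pi)$ and the diagonal. Double cosets in virtually polycyclic groups are closed in the profinite topology \cite{LW}, so $[\alpha]$ is closed. Only finitely many classes are non-empty. We may therefore shrink $\Gamma'$ until $[\alpha]\Gamma'$, which is a union of classes, contains no non-empty class other than possibly $[\alpha]$.

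Let $O$ be the image of $[\alpha]$ in $\pi'/\Gamma'$. The coincidence sets of the pairs $(\beta\bar f,\bar g)$ with $\bar\beta\in O$ now partition the preimage of $Z_\alpha$ in $\Delta\orb\tilde M$. These pairs differ by orientation-preserving deck transformations of the domain and the target, so they have equal Lefschetz numbers. Hence $\#O\cdot L(\alpha\bar f,\bar g)$ is $[\pi:\Delta]$ times the index of $[\alpha]$.
\end{proof}

\section{Nielsen coincidence numbers of multivalued maps}

\subsection{Main result}

Let $f,g:M\multimap M'$ be an $n$-valued and an $m$-valued map between infra-solvmanifolds, with $\varphi_j$, $\psi_l$ and $S_{jl}$ as in section \ref{subsec:multi}. These morphisms are defined on finite index subgroups of $\pi$, so they have linearisations
\[
F_j=(\varphi_j)_*:\uu\to\uu',\qquad G_l=(\psi_l)_*:\uu\to\uu'.
\]
Let $W(f,g)$ be the sum of the numbers $W(\varphi_j|_{S_{jl}},\psi_l|_{S_{jl}})$ of Definition \ref{def:exc}, taken over one pair $(j,l)$ from each $\pi$-orbit.

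\begin{thm}\label{thm:main}
Let $M$ and $M'$ be infra-solvmanifolds of the same dimension, with fundamental groups $\pi$ and $\pi'$. Let $\Gamma\lhd_f\pi$ and $\Gamma'\lhd_f\pi'$ be as in \eqref{eq:series}, where $\Gamma'$ is net or, more generally, has a connected hull. For every $n$-valued map $f$ and every $m$-valued map $g$ from $M$ to $M'$,
\begin{equation}\label{eq:main}
N(f,g)=\frac{1}{[\pi:\Gamma]}\sum_{j=1}^n\sum_{l=1}^m\sum_{\bar\alpha\in\pi'/\Gamma'}\left|\det(G_l-\Ad(\alpha)F_j)\right|+W(f,g),
\end{equation}
where the determinants are taken in bases adapted to $\Gamma$ and $\Gamma'$. Moreover, $W(f,g)=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $M$ and $M'$ are orientable;
\item[(b)] $g$ is a single-valued covering map, for instance the identity;
\item[(c)] $M'$ is an $\NR$-solvmanifold.
\end{itemize}
\end{thm}

\begin{proof}
Let $d(j,l)$ be the innermost sum in \eqref{eq:main}. Suppose that $(j,l)$ and $(j',l')$ lie in the same orbit. Then $\tilde f_j\gamma=\beta\tilde f_{j'}$ and $\tilde g_l\gamma=\delta\tilde g_{l'}$ for some $\gamma\in\pi$ and $\beta,\delta\in\pi'$. On a finite index subgroup we get $\varphi_j\mu(\gamma)=\mu(\beta)\varphi_{j'}$ and $\psi_l\mu(\gamma)=\mu(\delta)\psi_{l'}$. Therefore
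\[
(G_l-\Ad(\alpha)F_j)\Ad(\gamma)=\Ad(\delta)\bigl(G_{l'}-\Ad(\delta^{-1}\alpha\beta)F_{j'}\bigr),
\]
and so $d(j,l)=d(j',l')$.

By Lemma \ref{lem:vol}, we have $\vol(\Gamma'\orb U')=1$ and $\vol(S_{jl}\orb U)=[\pi:S_{jl}]/[\pi:\Gamma]$. By Theorem \ref{thm:single}, the component $S_{jl}\orb U$ of $\hat M$ contributes
\[
\frac{[\pi:S_{jl}]}{[\pi:\Gamma]}\,d(j,l)+W(\varphi_j|_{S_{jl}},\psi_l|_{S_{jl}})
\]
to $N(f,g)$. The orbit of $(j,l)$ has $[\pi:S_{jl}]$ elements, so summing over the orbits gives \eqref{eq:main}.

In cases (a) and (b) we have $w=w'\circ\psi_l$ on $S_{jl}$, so no class is defective. Hence Theorem \ref{thm:essential} gives $W(f,g)=0$ in all three cases.
\end{proof}

\subsection{Remarks}

The term $W$ is a count over an explicit finite set. Let $B\subseteq U$ be a compact set with $\pi B=U$, and let $\tilde f,\tilde g$ be the affine lifts of a single-valued pair. By Lemma \ref{lem:classes}, every exceptional class contains one of the finitely many $\alpha$ with $\alpha\tilde f(B)\cap\tilde g(B)\neq\varnothing$.

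We now recover two earlier formulas.

\subsubsection*{Special case 1: fixed points}

Take $M=M'$ and $g=\id$, and let $\Gamma=\Gamma'$ be net, with its canonical series. Let $S\lhd_f\pi$ be a subgroup of $\Gamma$ which fixes all branches of $f$ and satisfies $\varphi_j(S)\subseteq\Gamma$ for all $j$. The $i$-th term of the canonical series of $S$ has finite index in $\Gamma_i$ \cite[Lemmas 4.7 and 4.8]{DD}, and $\varphi_j$ maps it into $\Gamma_i$. So $F_j$ preserves the filtration $\uu(\Gamma_i)$, and its diagonal blocks are the matrices $F_{i,j}$ of \cite{DD}. Hence
\[
\det(I-\Ad(\alpha)F_j)=\prod_{i=0}^c\det(I-A_i(\alpha)F_{i,j}),
\]
and case (b) of Theorem \ref{thm:main} gives \eqref{eq:DD}.

\subsubsection*{Special case 2: the circle}

If $f,g:S^1\multimap S^1$ have degrees $p$ and $q$, then $F_j=p/n$ and $G_l=q/m$. We get $N(f,g)=nm\,|q/m-p/n|=|qn-pm|$, as in \cite[Theorem 7.1]{GSZ}.

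\subsection{Examples}

Write $\TT^k=\ZZ^k\orb\RR^k$. In the first example, the canonical series of the domain and the target do not match.

\begin{ex}
Let $M=\TT^{k+1}$ and $\pi'=\ZZ^k\rtimes_A\ZZ$, where $A\neq I$ is any integer matrix of determinant $1$. Given linear maps $\ell:\ZZ^{k+1}\to\ZZ$ and $B:\ZZ^{k+1}\to\ZZ^k$, put $\varphi(v)=(0,\ell v)$ and $\psi(v)=(Bv,0)$. Use bases adapted to $\pi$ and to the series $\pi'\supseteq\ZZ^k\supseteq1$, so that both manifolds have volume $1$. The first row of $D_\alpha$ is $-\ell$, and the other rows are those of $B$ plus multiples of $\ell$. Both manifolds are orientable, so Theorem \ref{thm:single} gives
\[
N(f,g)=\left|\det\begin{bmatrix}\ell\\B\end{bmatrix}\right|.
\]
\end{ex}

The second example shows that $W$ takes arbitrarily large values and is not a function of the linear data.

\begin{ex}\label{ex:klein}
Let $M=\TT^2$ and let $M'$ be the Klein bottle. Its group $\pi'=\langle a,b\mid bab^{-1}=a^{-1}\rangle$ acts on $U'=\RR^2$ by $a(x,y)=(x+1,y)$ and $b(x,y)=(-x,y+1)$. For $r\geq1$ and $\varepsilon\in\{0,1\}$, let $f$ and $g_\varepsilon$ induce
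\[
\varphi(e_1)=b,\quad\varphi(e_2)=b^r,\qquad\psi_\varepsilon(e_1)=a^\varepsilon b,\quad\psi_\varepsilon(e_2)=1.
\]
Since $(ab)^2=b^2$, the morphisms $\psi_0$ and $\psi_1$ agree on a subgroup of index $2$. So they have the same linearisation, and also $\Ad\circ\psi_0=\Ad\circ\psi_1$. For both pairs and all $\alpha$,
\[
D_\alpha=\begin{bmatrix}0&0\\0&-r\end{bmatrix}.
\]
There are no regular classes, and $E_\alpha$ is a line on which $\Ad(\psi_\varepsilon(e_1))$ acts by $-1$. We have
\[
e_1*a^pb^q=a^{\varepsilon-p}b^q,\qquad e_2*a^pb^q=a^pb^{q-r}.
\]
Let $\alpha=a^pb^q$. If $2p=\varepsilon$, then $K_\alpha=\ZZ e_1$ and $\cE_\alpha$ is the M\"obius bundle. Otherwise $K_\alpha=2\ZZ e_1$ and $\cE_\alpha$ is trivial. So for $\varepsilon=0$ the exceptional classes are the $[b^q]$ with $0\leq q<r$, and for $\varepsilon=1$ there are none. Thus
\[
N(f,g_0)=r,\qquad N(f,g_1)=0.
\]
\end{ex}

In dimension at least $3$, the number $N(f)$ of an $n$-valued map is the least number of fixed points in its homotopy class \cite{Sch2}. The same question for surfaces is studied in \cite{GG}. Our last example shows that on the torus the answer is negative for every $n\geq2$.

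\begin{ex}
Take distinct points $q_1,\dots,q_{n-1}\in\TT^2$ and a filling loop $\beta:\TT^1\to\TT^2\setminus\{q_1,\dots,q_{n-1}\}$. By Kra's theorem \cite{Kra}, pushing $\beta(0)$ along $\beta$ gives a pseudo-Anosov mapping class of $\Sigma=\TT^2\setminus\{q_1,\dots,q_{n-1},\beta(0)\}$. After a linear change of coordinates, the class of $\beta$ in $\pi_1(\TT^2)$ lies in $0\times\ZZ$. Put
\[
f(s,t)=(s,0)+\{q_1,\dots,q_{n-1},\beta(s)\}.
\]
The first row of each $I-F_j$ is zero, so $N(f)=0$.

Suppose that $f$ is homotopic to a map without fixed points. The homotopy carries the branches of $f$ to branches $f'_1,\dots,f'_n$. Then
\[
(s,t)\mapsto\bigl(f'_1(s,t)-(s,0),\ \dots,\ f'_n(s,t)-(s,0),\ (0,t)\bigr)
\]
maps $\TT^2$ to the ordered configuration space of $n+1$ points. It sends $e_1,e_2$ to commuting elements $x,y$ of the pure braid group $P_{n+1}(\TT^2)$. Consider the exact sequence obtained by forgetting the last point,
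\[
1\to\pi_1(\Sigma)\to P_{n+1}(\TT^2)\to P_n(\TT^2)\to1.
\]
After a change of base point, $x$ maps to the braid defined by $\beta$, and $y$ maps to $1$. So $y\in\pi_1(\Sigma)$, and the pseudo-Anosov class fixes its conjugacy class. This forces $y$ to be trivial or peripheral, which is impossible because its image in $\pi_1(\TT^2)$ is $(0,1)$.
\end{ex}

\end{document}
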